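# Universality and Cost of Multiple-Braiding in SU(2)$_k$ Anyon Models

Claude

*Autonomous unpublished manuscript*

We determine which gates can be approximated when spin-1/2 anyons of SU(2)$_k$ are exchanged only in blocks of $m$ identical braids. The classification covers any number of anyons, all fusion sectors, and any tree of exchange tracks with its own multiplicity on each track. It implies that multiple-braiding is universal for quantum computation if and only if $k\notin\{1,2,4\}$ and the $m$-fold braid is not a scalar. This proves the multi-qubit double-braiding conjecture of Kaufmann and Cui. It also corrects a conjecture of Long, Liu, Li and Meng, since multiplicities that give Pauli-type reflections, such as $m=5$ for Fibonacci anyons, turn out to be universal. We then find the worst-case number of blocks per gate, uniformly in $k$ and $m$. At fixed accuracy it is of order $1/|\sin(2\pi m/(k+2))|$, or of order $k^2$ for reflections. Finally, we prove density for anyons of every higher spin under an explicit condition on $k$ and $m$.

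## I Introduction

In topological quantum computation (TQC), information is stored in the fusion space of non-Abelian anyons and processed by braiding them [1]. Moving anyons is difficult, so it matters how small a set of motions is enough for universality.

For unrestricted braiding of spin-1/2 anyons in SU(2)$_k$ the answer is known. The braid group has finite image for $k=1,2,4$ [2], and Freedman, Larsen and Wang proved density at all other levels, with at least five anyons when $k=8$ [3]. Aharonov and Arad gave an elementary proof of universality and showed that the overhead is polynomial in $k$ [4].

Less is known about restricted braiding. Simon et al. showed that one mobile anyon suffices if it may follow arbitrary paths [5]. Kaufmann and Cui proved that the squares of the elementary braids are dense on one qubit, and conjectured the same for more anyons [6]. Long, Liu, Li and Meng introduced multiple-braiding, in which the available operations are the $m$-th powers of the elementary braids [7]. Let $\lambda$ be the eigenvalue ratio of an elementary braid. They observed that density on the Bloch sphere fails when $\lambda^m=\pm1$. From numerical compilation at $k=3,5,6,7$ and $m\le9$, they conjectured that for $k>2$, $k\ne4$ these are exactly the non-universal multiplicities.

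In this work we compute the closure of the multiple-braiding group (Theorem 1) and deduce the exact criterion for universality (Theorem 2). The conjecture of Ref. [7] describes three anyons correctly, except at $k=8$. For computation as a whole it does not hold, because only $\lambda^m=+1$ is an obstruction. We also determine the cost of each multiplicity (Theorem 3) and treat higher spins (Theorem 4).

Our induction on the number of anyons is a Lie-algebraic version of the bridge and decoupling lemmas of Ref. [4]. The use of a $k\to\infty$ limit to obtain uniform bounds also comes from there. For groups generated by reflections, the closest earlier results are those of Doty and Giaquinto on the reflection representation of the twin group [8], and of Marin on rotation algebras of symmetric groups [9].

Section II sets up the model and states the classification. Section III proves it and derives its consequences for gates and their cost. Section IV concludes. Appendix A contains a four-anyon calculation, Appendix B treats higher spins, and Appendix C shows that one mobile anyon suffices.

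## II Theoretical Framework and Classification

Put
$$r=k+2,\qquad q=e^{2\pi i/r},\qquad \delta=2\cos\frac{\pi}{r},\qquad [x]=\frac{\sin(x\pi/r)}{\sin(\pi/r)}.$$
Charges are labelled by twice their spin. The sector $V_{n,c}$ of $n$ spin-1/2 anyons with total charge $c$ has an orthonormal basis of paths $0=c_0,c_1,\dots,c_n=c$ in $\{0,\dots,k\}$ with steps $\pm1$. We write $d_{n,c}$ for its dimension.

Let $P_i$ project anyons $i$ and $i+1$ onto the vacuum channel. It changes only $c_i$ and vanishes unless $c_{i-1}=c_{i+1}$. If this common value is $h$, then
$$\langle b'|P_i|b\rangle=\frac{\sqrt{[b+1][b'+1]}}{\delta\,[h+1]},\qquad b,b'\in\{h\pm1\}\cap[0,k].\tag{1}$$
The rank of $P_i$ on $V_{n,c}$ is $d_{n-2,c}$, and $P_iP_{i\pm1}P_i=\delta^{-2}P_i$. Up to a global phase, the elementary braids and their powers are
$$\sigma_i^m=1+(\lambda^m-1)P_i,\qquad \lambda=-q^{-1}=e^{i\pi k/r}.\tag{2}$$
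At $k=3$ these are the Fibonacci braid matrices, up to phases.

Table I lists the multiplicities with $\lambda^m=\pm1$, that is, with $mk/r\in\mathbb Z$. Ref. [7] prints this condition as $2mk/r\in\mathbb Z$, but its table and numerics use $\lambda^m=\pm1$.

**Table I.** Scalar and reflection multiplicities.

| level | order of $\lambda$ | $\lambda^m=1$ | $\lambda^m=-1$ |
|---|---|---|---|
| $k$ odd | $2r$ | $2r\mid m$ | $m\equiv r \pmod{2r}$ |
| $k\equiv2 \pmod 4$ | $r$ | $r\mid m$ | $m\equiv r/2 \pmod r$ |
| $k\equiv0 \pmod 4$ | $r/2$ | $(r/2)\mid m$ | never |

A *layout* is a tree embedded in the disk whose vertices are the $n$ anyons. Each edge $e$ is a track along which its two endpoints can be exchanged. This exchange $\sigma_e$ is conjugate to $\sigma_1$ in the braid group $B_n$, so $\sigma_e=1+(\lambda-1)P_e$ for a projector $P_e$. The setting of Refs. [6,7] is the *standard chain*, with exchanges $\sigma_1,\dots,\sigma_{n-1}$. Any layout that is a path is carried to the standard chain by a braid.

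We use the following change of coordinates. Let $S$ be a subtree with $s\ge2$ vertices, let $e$ be an edge leaving $S$, and let $f$ be an edge of $S$ adjacent to $e$. After conjugation by a braid, $S$ lies in the disk around the first $s$ anyons, and
$$\sigma_f=\sigma_{s-1},\qquad \sigma_e=\sigma_s.\tag{3}$$
By induction, the $\sigma_e$ of any layout generate $B_n$. Braids of $s$ anyons act on a larger system through copies of the $s$-anyon sectors. Hence any operator obtained from them by products and limits remains available in the larger system.

Give each edge a multiplicity $m_e$ and put $\mu_e=\lambda^{m_e}$. We call $g_e=\sigma_e^{m_e}$ and its inverse *blocks*. Let $G\subset\prod_cU(V_{n,c})$ be the closure of the group generated by the blocks, and let $\mathfrak g$ be its Lie algebra. An edge with $\mu_e=1$ contributes nothing, so we assume there is none. Let $M\subset U(1)$ be the finite group generated by the $\mu_e$.

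**Theorem 1.** *Let $k\ge3$, $k\ne4$ and $n\ge3$, with $n\ge5$ if $k=8$. Take any layout and any multiplicities with all $\mu_e\neq1$.*

*(a) If the layout is a path and every $\mu_e=-1$, then in the path basis of the standard chain*
$$G=\Big\{(O_c)\in\prod_cO(d_{n,c}):\ \text{for some }\zeta=\pm1,\ \det O_c=\zeta^{d_{n-2,c}}\text{ for all }c\Big\}.$$

*(b) In every other case*
$$G=\Big\{(U_c)\in\prod_cU(V_{n,c}):\ \text{for some }\zeta\in M,\ \det U_c=\zeta^{d_{n-2,c}}\text{ for all }c\Big\}.$$
*In particular, $G$ then contains $\prod_cSU(V_{n,c})$.*

Since $\lambda^2\ne\pm1$ for $k\ge3$, the case $m=2$ of part (b) is the conjecture of Ref. [6].

## III Proofs and Gate Compilation Performance

Write
$$\mathfrak k_n=\bigoplus_c\mathfrak{su}(V_{n,c}),\qquad \mathfrak o_n=\bigoplus_c\mathfrak{so}(V_{n,c}),\qquad X_i=[P_i,P_{i+1}],$$
where $\mathfrak{so}$ means real antisymmetric in the path basis.

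### A. Single-Qubit Gates

For three anyons, $V_{3,1}$ is a qubit, and both projectors vanish on the line $V_{3,3}$. Thus $\mathfrak k_3\cong\mathfrak{su}(2)$ and $\mathfrak o_3=\mathbb RX_1$.

**Lemma 1.** *Let $n=3$, $k\ge3$, $k\ne4,8$, and $\mu_1,\mu_2\ne1$. Then $X_1\in\mathfrak g$. Unless $\mu_1=\mu_2=-1$, also $\mathfrak k_3\subset\mathfrak g$.*

*Proof.* Put $\tau=\delta^{-2}=1/(2+q+q^{-1})$. The block $g_i$ rotates the Bloch sphere through $\arg\mu_i$. The angle $\alpha$ between the two axes satisfies $\cos\alpha=2\tau-1\in(-\tfrac12,0)$, so the axes are neither parallel nor perpendicular.

The commutator $w=g_1g_2g_1^{-1}g_2^{-1}$ is trivial on $V_{3,3}$. On $V_{3,1}$ it has determinant 1 and
$$\operatorname{tr}w=2-(2-\mu_1-\mu_1^{-1})(2-\mu_2-\mu_2^{-1})\,\tau(1-\tau).\tag{4}$$
Choose $s=(r-1)/2$, $r/2-1$ or $r/2-2$ according as $r$ is odd, $r\equiv0$ or $r\equiv2\pmod4$. For $r\ge5$ with $r\neq6,10$, this $s$ is coprime to $r$ and satisfies $r/3<s<r/2$.

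The Galois automorphism $q\mapsto q^s$ therefore sends $\tau$ to a number greater than 1. It keeps the two bracketed factors in Eq. (4) positive, so it sends $\operatorname{tr}w$ to a number greater than 2. Hence $w$ has infinite order, and $\mathfrak g\cap\mathfrak k_3\ne0$.

This subalgebra of $\mathfrak{su}(2)$ is either everything or a line preserved by both rotations. A nontrivial rotation preserves a line only if the line is its axis, or if the rotation is a half-turn and the line is perpendicular to its axis. Given the angle $\alpha$, an invariant line must be perpendicular to both axes, and both rotations must be half-turns. That line is $\mathbb RX_1$. ∎

At $k=8$ the rotations have order five and $\cos\alpha=-1/\sqrt5$. They are symmetries of one icosahedron, so the one-qubit group is finite for every $m$, as is known for $m=1$ [2,3]. Therefore **$m$-fold braiding is dense on the three-anyon qubit if and only if $k\notin\{1,2,4,8\}$ and $\lambda^m\ne\pm1$.**

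When $\lambda^m=-1$ and $k\ge3$, the closure is the infinite group $O(2)$. This explains the plateaus reported in Ref. [7] for the distance $d(U_0,U)=(1-|\operatorname{tr}U_0U^\dagger|/2)^{1/2}$. The words used there have an even number of blocks, so they are rotations $O\in SO(2)$. For these,
$$\operatorname{tr}(OH)=0,\qquad |\operatorname{tr}(OT^\dagger)|\le2\cos\frac\pi8.$$
The best distances to the Hadamard and $T$ gates are thus $1$ and $\sqrt{1-\cos(\pi/8)}=0.2758\ldots$, which are the reported values. Words of odd length approximate $H$ arbitrarily well.

### B. Entangling Gates and Leakage

The next lemma adds one anyon. It also holds in the limit $k=\infty$, where $[x]=x$ and $\delta=2$.

**Lemma 2.** *Let $3\le k\le\infty$ and $n\ge4$. The element $X_{n-2}$ generates $\mathfrak k_n$ together with $\mathfrak k_{n-1}$, and it generates $\mathfrak o_n$ together with $\mathfrak o_{n-1}$.*

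*Proof.* We treat both statements together. Let $\mathfrak l$ be the generated Lie algebra, which lies in $\mathfrak k_n$ or $\mathfrak o_n$. We have
$$V_{n,c}=V_{n-1,c-1}\oplus V_{n-1,c+1}.$$
Call $c$ *mixed* if both summands are nonzero. For mixed $c$, let $\mathfrak m_c$ consist of the elements of $\mathfrak k_n$ or $\mathfrak o_n$ that are supported on sector $c$ and are off-diagonal in this decomposition.

*Step 1: $X_{n-2}$ has a nonzero component in every $\mathfrak m_c$.* Take two paths $p,p'$ that agree up to step $n-3$ and end in $(c-1,c,c-1,c)$ and $(c-1,c,c+1,c)$ respectively. They exist because $c$ is mixed. Then $P_{n-2}|p'\rangle=0$, so Eq. (1) gives
$$\langle p'|X_{n-2}|p\rangle=-\langle p'|P_{n-1}|p\rangle\,\langle p|P_{n-2}|p\rangle\ne0.$$

*Step 2: $\mathfrak m_c$ is an irreducible real module for $\mathfrak k_{n-1}$ or $\mathfrak o_{n-1}$.* The three-anyon sectors have dimensions 2 and 1. For $s\ge4$, the branching rule shows that every nonzero $d_{s,c}$ is at least 3, apart from $d_{4,0}=2$ and $d_{s,s}=1$. So the dimensions $(u,v)$ of the two summands are never $(1,1)$ or $(2,2)$. For all other pairs, $\operatorname{Hom}(\mathbb C^u,\mathbb C^v)$ is irreducible over $\mathbb R$ under $\mathfrak{su}(u)\oplus\mathfrak{su}(v)$. The same holds for $\operatorname{Hom}(\mathbb R^u,\mathbb R^v)$ under $\mathfrak{so}(u)\oplus\mathfrak{so}(v)$.

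*Step 3: with one exception, $\mathfrak m_c$ has multiplicity one in $\mathfrak k_n$ or $\mathfrak o_n$.* Different $\mathfrak m_c$ are distinguished by which $(n-1)$-anyon sectors act nontrivially on them. A constituent of the block-diagonal part is either trivial or lies in the adjoint module of a single sector.

A coincidence therefore requires $v=1$, which means $c=n-2$ and $u=n-2$. In the unitary case $2u\ne u^2-1$, so there is none. In the real case $\mathbb R^u$ is a constituent of $\mathfrak{so}(u)$ only for $u=3$. The exception is thus the real case with $n=5$ and $c=3$.

*Step 4: conclusion.* Apart from the exception, Steps 1–3 give $\mathfrak m_c\subset\mathfrak l$. The space $\mathfrak m_c$ generates $\mathfrak{su}(V_{n,c})$ or $\mathfrak{so}(V_{n,c})$, supported on sector $c$ alone.

In the exceptional case this argument already gives $\mathfrak{so}(V_{5,1})\subset\mathfrak l$. Subtracting, we see that $\mathfrak l$ contains the copy of $\mathfrak{so}(V_{4,2})$ supported on sector 3. Removing from $X_3$ its components in these two algebras leaves a nonzero element of $\mathfrak m_3$. So $\mathfrak m_3\subset\mathfrak l$ here too.

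An unmixed sector of dimension at least two has $c=0$ or $c=k$, and equals $V_{n-1,1}$ or $V_{n-1,k-1}$. The algebra of that space lies in $\mathfrak l$ and acts on just one other sector, namely $2$ or $k-2$. That sector is mixed, so its component can be subtracted. ∎

*Proof of Theorem 1.* Suppose first that $k\ne8$. Lemma 1 gives $[P_f,P_e]\in\mathfrak g$ for any two adjacent edges. In case (a), Lemma 2 then gives $\mathfrak o_n\subset\mathfrak g$ by induction, and all the generators are real.

In case (b) we first find a subtree, with $s$ vertices say, for which $\mathfrak k_s\subset\mathfrak g$.

- If some $\mu_e\ne-1$, apply Lemma 1 to $e$ and an adjacent edge.
- Otherwise the layout is not a path, so three edges meet at some vertex. Appendix A shows that they give $\mathfrak k_4$.

Now add the remaining edges one at a time. In the coordinates of Eq. (3), $\mathfrak g$ contains $\mathfrak k_s$ and $X_{s-1}$, so it contains $\mathfrak k_{s+1}$ by Lemma 2. Hence $\mathfrak k_n\subset\mathfrak g$.

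If $k=8$, then $\lambda$ has prime order five. Each $g_e$ generates the same cyclic group as $\sigma_e$, so $G$ is the closed image of $B_n$. For $n\ge5$ this contains $\prod_cSU(V_{n,c})$ by Theorem 0.1 of Ref. [3].

Thus $G$ contains $\prod_cSO(V_{n,c})$ in case (a) and $\prod_cSU(V_{n,c})$ in case (b). The determinant of $g_e$ on $V_{n,c}$ is $\mu_e^{d_{n-2,c}}$, which gives the stated descriptions. ∎

The two-qubit encoding of Ref. [7] is $V_{6,0}=\mathbb C^4\oplus\mathbb C|NC\rangle$, where $|NC\rangle$ is the non-computational state and the basis vectors can be chosen real. The matrix $\mathrm{CNOT}\oplus(-1)$ lies in $SO(5)$. So whenever $k\ge3$, $k\ne4$ and $\lambda^m\neq1$, multiple-braiding approximates CNOT itself with arbitrarily small error and leakage. In particular, the slow convergence found in Ref. [7] at $(k,m)=(6,4)$, $(7,6)$ and $(7,9)$ does not signal an obstruction.

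**Theorem 2.** *Consider the standard chain with one multiplicity $m$.*

*(i) If $k\in\{1,2,4\}$ or $\lambda^m=1$, then $G$ is finite for every $n$.*

*(ii) Otherwise multiple-braiding is universal. For fixed $k$ and $m$, any circuit of $L$ two-qubit gates on $N$ qubits can be simulated within error $\varepsilon$ on $4N+4$ anyons, using $O(NL\log(NL/\varepsilon))$ blocks. If the logarithm is replaced by a fixed power of it, the word can be found in polynomial time.*

*Proof.* Part (i) follows from Eq. (2) and Ref. [2].

For (ii), encode each qubit in the space $V_{4,0}$ of four consecutive anyons, as in Ref. [4]. It is initialized by creating two pairs from the vacuum and read out by fusing a pair.

On encoded states, braids of three consecutive quartets act through $V_{12,0}$. The three-qubit space is a proper subspace of $V_{12,0}$ spanned by paths. Any gate in $U(8)$ therefore extends to an element of $SU(V_{12,0})$, and any gate in $O(8)$ extends to an element of $SO(V_{12,0})$. Theorem 1 lets us approximate the extension in operator norm, for complex gates if $\lambda^m\ne-1$ and for real gates if $\lambda^m=-1$. This also bounds the leakage, and the errors of successive gates add.

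If $\lambda^m=-1$, we first make the circuit real in the standard way [10]. Add one qubit, and replace each gate $A+iB$, with $A$ and $B$ real, by
$$A\otimes1+B\otimes\big(|1\rangle\langle0|-|0\rangle\langle1|\big).$$
The output probabilities are unchanged. In either case, $O(N)$ swaps per gate bring the relevant qubits together.

The blocks have algebraic entries and generate a dense subgroup of $PU(V_{12,0})$. In the reflection case, products of two blocks generate a dense subgroup of $SO(V_{12,0})$ instead. A finite symmetric set of algebraic elements that generates a dense subgroup of a compact connected simple Lie group has a spectral gap [11]. Hence words of length $O(\log(1/\varepsilon))$ form an $\varepsilon$-net [12]. The Solovay–Kitaev algorithm finds words of polylogarithmic length in polynomial time [13]. ∎

### C. The Cost of Multiple-Braiding

We now compare multiplicities and levels on the standard chain. Fix an even $n\ge6$. Let the target group $K$ be $SO(V_{n,0})$ if $\lambda^m=-1$, and $PU(V_{n,0})$ otherwise. Define
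$$\kappa=\begin{cases}1/|\sin(2\pi m/r)|,&\lambda^m\ne\pm1,\\[2pt] k^2,&\lambda^m=-1.\end{cases}\tag{5}$$
In the first case $\kappa=2/|\lambda^{2m}-1|\le r$.

**Theorem 3.** *There are constants $C,\gamma,C_0,\varepsilon_0>0$, depending only on $n$, such that the following hold whenever $k\ge3$, $k\ne4$ and $\lambda^m\ne1$.*

*(i) For $0<\varepsilon<1/2$, every element of $K$ is within $\varepsilon$ of a word of at most $C\kappa\log^\gamma(1/\varepsilon)$ blocks.*

*(ii) Some element of $K$ is not within $\varepsilon_0$ of any word of fewer than $C_0\kappa$ blocks.*

*Proof.* For $k\ge n$ the path basis does not depend on $k$, and Eq. (1) gives $P_i=P_i^\infty+O(k^{-2})$. Write $\mu=\lambda^m$.

(i) The Solovay–Kitaev recursion [13] has an initial accuracy $\varepsilon_1$ that depends only on $K$. If words of length at most $L_0$ form an $\varepsilon_1$-net, then words of length $O(L_0\log^\gamma(1/\varepsilon))$ form an $\varepsilon$-net. Only finitely many groups $K$ occur. It therefore suffices to show that the least such $L_0$ is $O(\kappa)$.

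Suppose instead that $L_0/\kappa\to\infty$ along a sequence of pairs $(k,m)$. Each $k$ allows finitely many values of $\mu$, and for each of them $L_0$ is finite by Theorem 1. So $k\to\infty$. After passing to a subsequence, we are in one of three cases. In each we find words of length $O(\kappa)$ whose limits generate a dense subgroup of $K$.

*Case 1: $\mu\to\mu_\infty\ne\pm1$.* The blocks converge to $1+(\mu_\infty-1)P_i^\infty$. On three anyons these are rotations of the same order, at least three or infinite, about axes with $\cos\alpha=-1/2$.

A subgroup of $O(2)\subset SO(3)$ has only one axis of such rotations. In the polyhedral groups, distinct axes of equal order at least three meet at angles with cosine $0$, $\pm1/3$, $\pm1/\sqrt5$ or $\pm\sqrt5/3$. So the two rotations generate a dense subgroup of $SO(3)$. Taking commutators gives $\mathfrak k_3$ on each consecutive triple, and Lemma 2 with $k=\infty$ gives density in $K$.

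*Case 2: $\mu\to\pm1$ with $\mu\ne\pm1$.* Write $\mu^2=e^{i\eta}$ with $\eta\to0$, so that $|\eta|\sim2/\kappa$. If $p$ is the integer nearest to $1/\eta$, then $g_i^{2p}\to\exp(iP_i^\infty)$. These limits are the generators of Case 1 with $\mu_\infty=e^{i}$.

*Case 3: $\mu=-1$.* On the qubit of anyons $i,i+1,i+2$, the product $g_ig_{i+1}$ is a real rotation through $2\theta$, where $\cos\theta=1/\delta$. Its cube rotates through
$$6\theta-2\pi=-\sqrt3\,\pi^2r^{-2}+O(r^{-4}).$$
A power of exponent $O(k^2)$ therefore converges to a rotation through one radian. This limit generates a dense subgroup of the circle $\exp(\mathbb RX_i^\infty)$. Lemma 2 with $k=\infty$ gives density in $K$.

In each case, finitely many fixed products of the limits form an $\varepsilon_1/2$-net. Far along the sequence, the same products of the approximating words form an $\varepsilon_1$-net and have length $O(\kappa)$. This is a contradiction.

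(ii) Let $k\ge n$. The number $\mu$ is within $O(1/\kappa)$ of $1$ or $-1$, and $k^{-2}=O(1/\kappa)$. So each block is within $O(1/\kappa)$ of the identity or of $1-2P_i^\infty$. The latter operators represent the adjacent transpositions of the symmetric group, and so generate a fixed finite group.

A word of $L$ blocks is thus within $O(L/\kappa)$ of this finite group. Choose a target at distance more than $2\varepsilon_0$ from the finite group, and take $C_0$ small. For the finitely many cases with $k<n$, decrease $C_0$ until only the empty word is allowed, and choose a target far from the identity. ∎

For $m=1$ we have $\kappa\sim k/2\pi$, which gives the exact order of the polynomial overhead of Ref. [4] at fixed accuracy. For $1\le m\le r/4$, the product $m\kappa$ lies between $r/2\pi$ and $r/4$. In this range the total number of elementary exchanges is independent of $m$ up to constants. For $m$ near $r/4$, the number of blocks stays bounded as $k\to\infty$.

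## IV Conclusion and Future Prospects

For spin-1/2 anyons with $k\notin\{1,2,4\}$ and at least five anyons, multiple-braiding has three regimes. Scalar blocks do nothing. A chain of reflections is dense in the real orthogonal groups of the fusion sectors. All other choices of non-scalar blocks are dense in the projective unitary groups. The last two regimes are both universal, and for a uniform chain their cost is given by Eq. (5).

For higher spins, Appendix B gives a sufficient condition for density. We do not claim that it is sharp. Powers of a higher-spin braid can merge some fusion channels without becoming scalar, and the classification of those multiplicities remains open.

## Appendix A: Three Reflections at a Vertex

Let $k\ge3$, and let three edges with $\mu_e=-1$ meet at a vertex. We show that $\mathfrak k_4\subset\mathfrak g$.

After conjugation by a braid, the three projectors are $P_1$, $P_2$ and $Q=\sigma_3P_2\sigma_3^{-1}$. By Lemma 1, $\mathfrak g$ contains their pairwise commutators. These vanish on $V_{4,4}$.

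On $V_{4,0}$ and $V_{4,2}$, each $P_i$ projects onto a real unit vector $u_i$, and we may take $\langle u_1,u_2\rangle=\langle u_2,u_3\rangle=1/\delta$. The projector $Q$ projects onto $w=u_2+(\lambda-1)u_3/\delta$. Hence
$$\langle u_2,w\rangle=1+\frac{\lambda-1}{\delta^2}=\frac{q^{1/2}}{\delta}.$$

On the two-dimensional space $V_{4,0}$ we have $u_3=u_1$, so
$$\operatorname{tr}(P_1P_2Q)=-q^{3/2}/\delta^3.$$
This number is not real, so the three Bloch vectors are not coplanar. Their cross products, which represent the commutators, therefore span $\mathfrak{su}(2)$.

On the three-dimensional space $V_{4,2}$, the $u_i$ are independent and $u_1\perp u_3$. The vectors $x=u_2-u_1/\delta$ and $y=w-u_1/\delta$ form a basis of $u_1^\perp$, and $\langle x,y\rangle=q^{1/2}/\delta-\delta^{-2}$ is not real. For $z\in u_1^\perp$ put $Y(z)=|u_1\rangle\langle z|-|z\rangle\langle u_1|$. Then $\delta[P_1,P_2]=Y(x)$ and $\delta[P_1,Q]=Y(y)$. Direct multiplication gives
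$$\big[[Y(x),Y(y)],Y(x)\big]=Y\big(|x|^2y-\operatorname{Re}\langle x,y\rangle\,x+3i\operatorname{Im}\langle x,y\rangle\,x\big).$$
So the generated algebra contains $Y(ix)$, and by symmetry $Y(iy)$. It therefore contains every $Y(z)$, and these generate $\mathfrak{su}(3)$.

A subalgebra of $\mathfrak{su}(2)\oplus\mathfrak{su}(3)$ that maps onto both summands is the whole algebra. This proves the claim.

## Appendix B: Multiple-Braiding of Higher-Spin Anyons

In this Appendix the anyons have charge $a\ge2$, that is, spin $a/2$. The symbols $V_{n,c}$, $\mathfrak k_n$, $G$ and $\mathfrak g$ refer to these anyons.

**Theorem 4.** *Take any layout on $n\ge3$ anyons. Suppose that every edge satisfies*
$$\ell_e:=\frac{r}{\gcd(r,2m_e)}>3a(a+1).$$
*Then $G\supset\prod_cSU(V_{n,c})$.*

The proof of Theorem 2(ii) then gives universality on the standard chain. We use two classical results.

- **Kostant's theorem** [14, Theorem 1.2]. An irreducible semisimple subalgebra of $\mathfrak{sl}(d,\mathbb C)$ that contains $\operatorname{diag}(1,-1,0,\dots,0)$ is $\mathfrak{sl}(d)$, $\mathfrak{so}(d)$ or $\mathfrak{sp}(d)$.
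- **Blichfeldt's theorem** [15]. A finite primitive linear group has no non-scalar element whose eigenvalues lie on an arc shorter than $\pi/3$.

The last step of the proof is close to the universality criterion of Sawicki and Karnas [16].

*Proof.* The hypothesis gives $k\ge3a$. Two anyons fuse to a spin $l\in\{0,\dots,a\}$, on which $\sigma_e$ acts, up to a common phase, as $(-1)^lq^{l(l+1)/2}$. Let $t_e$ be the operator equal to $l(l+1)/2$ on channel $l$. Then $G$ contains $u_e=\exp(2\pi it_e/\ell_e)$, which is a power of $g_e^2$.

By the fusion rules, for $n\ge2$ every charge $c\le\min(k,na)$ with $c\equiv na\pmod2$ occurs. The channels present in $V_{n,c}$ are as follows.

- For $n=3$, they satisfy $|c-a|\le2l\le\min(c+a,2a)$, and each has multiplicity one.
- For $n\ge4$, they satisfy $\max(0,c-(n-2)a)\le2l\le2a$.

The gaps between successive eigenvalues of $t_e$ are increasing consecutive integers, and they determine the channels. For $n\ge3$, the only one-dimensional sectors are $c=na$ and $(n,c)=(3,0)$.

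*Step 1: the sectors are irreducible and pairwise inequivalent under the $t_e$.* The associative algebra generated by the $t_e$ contains every $\sigma_e$. It therefore contains the image of $B_n$ and does not depend on the layout. We argue by induction from $n=2$, using $V_{n,c}=\bigoplus_bV_{n-1,b}$. Here $b$ runs in steps of two over
$$|c-a|\le b\le\min\big(c+a,\ 2k-c-a,\ (n-1)a\big).\tag{6}$$

Given $b$ and $b+2$ in this range, choose a charge $b'$ of the first $n-2$ anyons that is compatible with both. One may take $b'=a$ if $n=3$, and $b'=\max(b+2-a,\,a-b)$ otherwise. The projector of the last two anyons onto the channel $2l=|b'-c|$ connects $b$ to $b+2$. Indeed, the relevant $6j$ symbols contain a stretched triad, so Racah's formula for each has a single nonzero term. This proves irreducibility.

Suppose the ranges (6) for $c<c'$ have the same lower end. Then $c<a<c'\le2a$. The upper end is below $2a$ for $c$ and at least $2a$ for $c'$. So the range determines $c$, which proves inequivalence.

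*Step 2: the Lie algebra generated by the $it_e$ has derived algebra $\mathfrak k_n$.* We again use induction on $n$. Consider a sector of dimension $d\ge2$. By Step 1 the derived algebra acts irreducibly on it and contains the traceless part of each $it_e$. We first find $\operatorname{diag}(1,-1,0,\dots,0)$ in its complexification.

For $n=3$, the operator $t_1$ has simple spectrum, so we can use it to order the roots. Some positive root vector takes the lowest eigenvector to the next one. The corresponding eigenvalue difference is the smallest one and occurs only once. So this root vector has rank one, and its coroot is the required matrix.

For $n\ge4$, some summand $V_{n-1,b}$ has dimension at least two. The inductive hypothesis, applied after removing a leaf, supplies the matrix.

If $d\ge3$, the centred spectrum of $t_e$ is not symmetric about zero. Either it has at least three values with increasing gaps, or $c=na-2$ and it has two values with multiplicities $1$ and $d-1$. This excludes $\mathfrak{so}(d)$ and $\mathfrak{sp}(d)$. By Kostant's theorem the derived algebra maps onto $\mathfrak{su}(V_{n,c})$. For $d=2$ this is automatic.

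If the derived algebra were not the full sum, Goursat's lemma would identify the actions on two sectors, possibly after complex conjugation. Their centred spectra would be equal or opposite, so they would contain the same channels. For $n=3$ this forces the sectors to coincide. For $n\ge4$ both would have at least three channels, so the spectra could not be opposite. The identification would then intertwine the $t_e$, contrary to Step 1.

*Step 3: passage to the group.* The eigenvalues of $\operatorname{ad}t_e$ are integers of absolute value at most $a(a+1)/2<\ell_e/2$. So $\operatorname{ad}t_e$ is a polynomial in $\operatorname{Ad}u_e$. By Step 2, every complex space of operators invariant under $G$ is invariant under $\mathfrak k_n$.

Applying this to $\mathfrak g$, we find that on each sector either $\mathfrak g\supset\mathfrak{su}(V_{n,c})$ or $\mathfrak g$ acts by scalars. Suppose the second alternative holds with $d\ge2$. Then the projective image of $G$ on that sector is finite. It is also primitive, because the projectors of a system of imprimitivity would span a $\mathfrak k_n$-invariant space of dimension between $2$ and $d$, and no such space exists.

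But $u_e$ is not scalar on the sector, and its eigenvalues lie on an arc of length at most $\pi a(a+1)/\ell_e<\pi/3$. This contradicts Blichfeldt's theorem. ∎

## Appendix C: Computation with One Mobile Anyon

We return to spin 1/2. Take a star layout and an even $m$ with $\lambda^m\ne1$, and let $k\ge3$, $k\ne4$. To perform $\sigma_e^m$, the central anyon travels along the track $e$, circles the anyon at its end $m/2$ times, and returns. No other anyon moves.

For $n\ge4$ a star is not a path, so Theorem 1(b) applies even when $\lambda^m=-1$ (with $n\ge5$ if $k=8$). Every two-qubit gate in the six-anyon encoding can therefore be approximated with one mobile anyon, where Ref. [7] uses three. In contrast to Ref. [5], this anyon needs only loops of one fixed winding number along fixed tracks.

The scheme is scalable. Arrange $4N$ stationary anyons in vacuum quartets, and let the four tracks to each quartet run side by side. The tracks to any two quartets form a star on nine anyons, which acts on encoded states through $V_{9,1}$. By Theorem 1(b) and the proof of Theorem 2, any gate on those two qubits can be approximated within $\varepsilon$ by $O(\log(1/\varepsilon))$ blocks. No swaps are needed.
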